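# An elementary proof of the sharp Sobolev inequality for Hörmander vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Sobolev inequality of Chen, Chen and Li for Hörmander vector fields on an arbitrary relatively compact open set, with exponent given by the generalized Métivier index $\tilde\nu$. Following the vector fields for a total time of order $|E|^{1/\tilde\nu}$ moves a point out of a set $E$ with probability at least $1/2$. This gives a Faber–Krahn inequality, and truncation gives the theorem. The proof uses only calculus, basic integration theory and the standard properties of flows.

## 1. Introduction

Let $X_1,\dots,X_m$ be smooth real vector fields on an open set $U\subset\mathbb R^n$. A *bracket of length $d$* is a field $[X_{j_1},[X_{j_2},\dots,X_{j_d}]\dots]$. Let $V_d(x)$ be the span at $x$ of the brackets of length at most $d$, with $V_0(x)=\{0\}$. We assume Hörmander's condition: there is an $s$ such that $V_s(x)=\mathbb R^n$ for all $x\in U$.

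For a nonempty open set $\Omega\Subset U$, put
$$
\nu(x)=\sum_{d=1}^s d\,\bigl(\dim V_d(x)-\dim V_{d-1}(x)\bigr),\qquad \tilde\nu=\max_{x\in\overline\Omega}\nu(x).
$$
Write $Xu=(X_1u,\dots,X_mu)$, and $X^J=X_{j_1}\cdots X_{j_l}$ for $J=(j_1,\dots,j_l)$, with $|J|=l$. Let $\mathcal W^{k,p}_{X,0}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\sum_{|J|\le k}\|X^Ju\|_p$.

**Theorem.** *Let $k\ge1$ be an integer, and let $1\le p,q<\infty$ satisfy $\frac1p-\frac1q\le\frac k{\tilde\nu}$. There is a constant $C=C(X,\Omega,k,p,q)$ such that*
$$
\|u\|_{L^q(\Omega)}\le C\sum_{|J|=k}\|X^Ju\|_{L^p(\Omega)}\qquad\text{for all }u\in\mathcal W^{k,p}_{X,0}(\Omega).
$$

This contains both parts of the main theorem of Chen, Chen and Li [3, Theorem 1.1]. If $kp<\tilde\nu$, it gives the critical exponent $\frac1q=\frac1p-\frac k{\tilde\nu}$. If $kp=\tilde\nu$, it gives every finite $q$. The case $p=1$ is included, and neither boundary regularity nor equiregularity is assumed.

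### Previous results and proofs

Capogna, Danielli and Garofalo [2] obtained the first-order inequality with a local homogeneous dimension $Q\ge\tilde\nu$ in place of $\tilde\nu$; see also Gromov [7, §2.3].

Yung [15] proved the first-order inequality with $\tilde\nu$ on smooth domains, with an extra term $\|u\|_p$ on the right, and showed that the exponent is optimal there. His proof uses a potential estimate derived from the fundamental solution of $\sum X_j^*X_j$, and the ball volume theorem of Nagel, Stein and Wainger [13].

The proof in [3] derives the potential estimate from Rothschild–Stein lifting and approximation [14]. It then uses [13], weighted weak-type estimates, and a Friedrichs inequality obtained from a compact embedding and Hörmander's hypoellipticity theorem [9]. The later paper [4] treats homogeneous vector fields, also on unbounded sets, through the volume growth of control balls.

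Another standard route to subelliptic Sobolev inequalities combines the volume estimates of [13] with Jerison's Poincaré inequality [10]; see [8]. Lanconelli and Morbidelli [11] prove the Poincaré inequality by integrating along compositions of flows, and Montanari and Morbidelli [12] prove fractional estimates in the same way. These arguments are the closest to ours. They require a ball-box theorem, which says that suitably chosen compositions of flows fill out a control ball, uniformly in its centre and radius.

### What is new

The contribution is the proof, which uses none of the results above. It needs no lifting, singular kernel, hypoellipticity, Campbell–Hausdorff formula, ball-box theorem, doubling property or Poincaré inequality on balls. The control distance is never introduced. I know of no earlier proof of the theorem that avoids this machinery.

The simplification comes from the fact that we never need to fill a ball. It is enough to reach, in time $O(r)$, *some* set of volume at least a constant times $r^{\tilde\nu}$. For this purpose one fixed basis of brackets works at all nearby points and all small scales, even near a singular point. The Jacobian estimate then reduces to continuity.

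The underlying ideas are classical. Commutators of flows go back to Chow and Rashevskii and are used in [9, 11, 13]; versions with several independent times are studied in [6]. The averaging in Proposition 5 adapts the argument of Coulhon and Saloff-Coste [5] for groups. The final step is Maz'ya's truncation method, as developed in [1].

## 2. Moving points by flows

Multiply the $X_j$ by a function in $C_c^\infty(U)$ that equals $1$ near $\overline\Omega$. This changes neither the brackets on $\overline\Omega$ nor the inequality to be proved. We may therefore assume that the $X_j$ are compactly supported fields on $\mathbb R^n$, with flows $e^{tX_j}$ defined for all times. Hörmander's condition will be used only on $\overline\Omega$. Functions are real-valued and extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^n)$, with $1\le p<\infty$.

A *word* is a composition $g=e^{t_1X_{j_1}}\circ\dots\circ e^{t_NX_{j_N}}$. Its *cost* is $|t_1|+\dots+|t_N|$. Put $M=\max_j\|\operatorname{div}X_j\|_\infty$.

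**Lemma 1.** *If $g$ is a word of cost $\ell$ and $u\in C_c^\infty(\mathbb R^n)$, then*
$$\|u\circ g-u\|_p\le \ell e^{M\ell}\|Xu\|_p .$$

*Proof.* By Liouville's formula for the Jacobian of a flow, $\|f\circ e^{tX_j}\|_p\le e^{M|t|}\|f\|_p$. For a single flow, apply Minkowski's inequality to
$$u\circ e^{tX_j}-u=\int_0^t(X_ju)\circ e^{sX_j}\,ds .$$
For a composition $g=g_1\circ\dots\circ g_N$ of flows, apply these two bounds to
$$u\circ g-u=\sum_{i=1}^N(u\circ g_i-u)\circ g_{i+1}\circ\dots\circ g_N. \qquad\square$$

Next we move in the direction of a bracket. We use two time parameters, a scale $r$ and a variable $t$, so that all maps are smooth and no fractional powers appear.

**Lemma 2.** *For each bracket $Y$ of length $d$ there is a word $\phi_{r,t}$, made of a fixed sequence of flows each run for time $\pm r$ or $\pm t$, such that*
$$
\phi_{r,t}(x)=x+r^{d-1}t\,G(r,t,x),
$$
*where $G$ is smooth on $\mathbb R^2\times\mathbb R^n$ and $G(0,0,x)=Y(x)$.*

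*Proof.* For $Y=X_j$, take $\phi_{r,t}=e^{tX_j}$ and $G=\int_0^1X_j(e^{\theta tX_j}x)\,d\theta$.

Now let $Y=[X_j,Z]$. By induction, $Z$ has a word $\psi_{r,t}(x)=x+\varepsilon H(r,t,x)$, where $\varepsilon=r^{d-2}t$ and $H(0,0,\cdot)=Z$. Consider its conjugates
$$\kappa_s=e^{-sX_j}\circ\psi_{r,t}\circ e^{sX_j}.$$
Writing $z=e^{sX_j}y$, the fundamental theorem of calculus gives $\kappa_s(y)=y+\varepsilon K(s,r,t,y)$, with the smooth function
$$
K(s,r,t,y)=\int_0^1 (De^{-sX_j})\bigl(z+\theta\varepsilon H(r,t,z)\bigr)\,H(r,t,z)\,d\theta .
$$
In particular, $K(s,0,0,y)=(De^{-sX_j})(z)\,Z(z)$ is the pullback of $Z$ by $e^{sX_j}$. Its $s$-derivative at $s=0$ is the Lie derivative $[X_j,Z](y)$.

Define $\phi_{r,t}=\kappa_r\circ\psi_{r,t}^{-1}$, a word of the required form. If $y=\psi_{r,t}^{-1}(x)$, then $x=\kappa_0(y)$, so
$$
\phi_{r,t}(x)-x=\kappa_r(y)-\kappa_0(y)=\varepsilon r\int_0^1(\partial_sK)\bigl(\theta r,r,t,\psi_{r,t}^{-1}(x)\bigr)\,d\theta .
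$$
Here $\varepsilon r=r^{d-1}t$. The last integral is smooth in $(r,t,x)$, and it equals $[X_j,Z](x)$ at $r=t=0$. $\square$

**Lemma 3.** *Each $a\in\overline\Omega$ has an open neighbourhood $W$ and constants $c,L,r_0>0$ with the following property. For $0<r\le r_0$ there are an open box $Q_r\subset\mathbb R^n$ centred at $0$ and a smooth family of words $(g_{r,\tau})_{\tau\in Q_r}$ such that:*

1. *$|Q_r|\ge 2r^{\tilde\nu}$, each $g_{r,\tau}$ has cost at most $Lr$, and $g_{r,0}=\mathrm{id}$;*
2. *for each $x\in W$, the map $\tau\mapsto g_{r,\tau}(x)$ is injective on $Q_r$, and its Jacobian determinant is at least $c$ in absolute value.*

*Proof.* Choose a basis of $V_1(a)$ among the $X_j(a)$, extend it to a basis of $V_2(a)$ by brackets of length $2$, and so on. This gives brackets $Y_1,\dots,Y_n$, of lengths $d_1,\dots,d_n$, such that $\sum d_i=\nu(a)\le\tilde\nu$ and the matrix $A=(Y_1(a),\dots,Y_n(a))$ is invertible. Let $\phi^i$ and $G_i$ be given by Lemma 2 for $Y_i$. For $0<r\le1$, set
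$$
Q_r=\prod_{i=1}^n(-r^{d_i},r^{d_i}),\qquad
g_{r,\tau}=\phi^n_{r,t_n}\circ\dots\circ\phi^1_{r,t_1},\qquad t_i=r^{1-d_i}\tau_i .
$$
Property 1 holds because $|Q_r|=2^nr^{\nu(a)}$, $|t_i|<r$ and $\phi^i_{r,0}=\mathrm{id}$.

The $i$-th factor of $g_{r,\tau}$ is $y\mapsto y+\tau_iG_i(r,t_i,y)$. Its derivatives with respect to $y$ and $\tau_i$ are
$$
I+\tau_iD_yG_i\qquad\text{and}\qquad G_i+t_i\,\partial_tG_i .
$$
Let $(r,x)\to(0,a)$. Uniformly in $\tau\in Q_r$, the successive images of $x$ under the factors tend to $a$, so these two derivatives tend to $I$ and $Y_i(a)$. By the chain rule, the map $F(\tau)=g_{r,\tau}(x)$ satisfies $\sup_{Q_r}\|DF-A\|\to0$.

Choose $\sigma>0$ with $|A\xi|\ge2\sigma|\xi|$ for all $\xi$. Then choose $W$ and $r_0\le1$ so that $\|DF-A\|\le\sigma$ on $Q_r$ whenever $x\in W$ and $r\le r_0$. Since $Q_r$ is convex, $\tau\mapsto F(\tau)-A\tau$ is $\sigma$-Lipschitz. Hence
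$$|F(\tau)-F(\tau')|\ge\sigma|\tau-\tau'| .$$
Thus $F$ is injective and $|\det DF|\ge\sigma^n=:c$. $\square$

Lemma 3 will handle functions with small support. The next lemma handles the others.

**Lemma 4.** *For each $a\in\overline\Omega$ there is a word $h$ with $h(a)\notin\overline\Omega$.*

*Proof.* Let $S=\bigcap_g g^{-1}(\overline\Omega)$, where $g$ runs over all words. This is a compact subset of $\overline\Omega$, and every word maps $S$ into itself. If $b\in S$, apply Lemma 3 at $b$. By the inverse function theorem, the points $g_{r_0,\tau}(b)$ fill a neighbourhood of $b$, and they all lie in $S$. So $S$ is both open and compact in $\mathbb R^n$, and is therefore empty. $\square$

## 3. Proof of the theorem

**Proposition 5 (Faber–Krahn inequality).** *There is a constant $C$ such that*
$$
\|u\|_p\le C\,|\{u\ne0\}|^{1/\tilde\nu}\,\|Xu\|_p\qquad\text{for all }u\in C_c^\infty(\Omega).
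$$

*Proof.* Fix $a\in\overline\Omega$. Take $W,c,L,r_0$ from Lemma 3 and $h$ from Lemma 4. Shrink $W$ so that $h(W)\cap\overline\Omega=\emptyset$.

Given $u\not\equiv0$, put $E=\{u\ne0\}$ and define $r>0$ by $|E|=cr^{\tilde\nu}$. Finitely many of the neighbourhoods $W$ cover $\overline\Omega$, so it suffices to prove
$$
\|u\|_{L^p(W)}\le C_a\,r\,\|Xu\|_p \tag{1}
$$
with $C_a$ independent of $u$.

Suppose first that $r>r_0$. Since $u\circ h=0$ on $W$, Lemma 1 gives
$$\|u\|_{L^p(W)}\le\|u\circ h-u\|_p\le C\|Xu\|_p\le (C/r_0)\,r\,\|Xu\|_p .$$

Now suppose that $r\le r_0$, and let $x\in W$. By Lemma 3 and the change of variables formula,
$$
|\{\tau\in Q_r: g_{r,\tau}(x)\in E\}|\le |E|/c=r^{\tilde\nu}\le\tfrac12|Q_r| .
$$
So $u(g_{r,\tau}(x))=0$ for at least half of the parameters $\tau$, and therefore
$$
|u(x)|^p\le\frac2{|Q_r|}\int_{Q_r}|u(g_{r,\tau}(x))-u(x)|^p\,d\tau .
$$
Integrate over $x\in W$, exchange the integrals and apply Lemma 1. This gives
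$$\|u\|_{L^p(W)}\le2^{1/p}Lr\,e^{MLr_0}\|Xu\|_p,$$
which proves (1). $\square$

*Proof of the theorem.* Since $\Omega$ has finite measure, Hölder's inequality lets us assume that $q>p$. It also suffices to treat $u\in C_c^\infty(\Omega)$. The general case follows by taking an approximating sequence that converges almost everywhere and applying Fatou's lemma.

**The case $k=1$.** Put $\alpha=\frac1p-\frac1q\in(0,1/\tilde\nu]$. Since $|\{v\neq0\}|\le|\Omega|$, Proposition 5 implies
$$
\|v\|_p^p\le C\,|\{v\ne0\}|^{\alpha p}\,\|Xv\|_p^p\qquad\text{for all }v\in C_c^\infty(\Omega). \tag{2}
$$
Normalize $u$ so that $\|u\|_q=1$. Fix a smooth function $\eta$ on $\mathbb R$ that equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. For $j\in\mathbb Z$, put
$$v_j=\eta(2^{-j}u)\in C_c^\infty(\Omega),\qquad A_j=\{2^j<|u|<2^{j+1}\}.$$
Then $|Xv_j|\le C2^{-j}|Xu|\mathbf 1_{A_j}$, and Chebyshev's inequality gives $|\{v_j\ne0\}|\le2^{-jq}$. As $q\alpha p+p=q$, inequality (2) yields
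$$
|\{|u|\ge2^{j+1}\}|\le\|v_j\|_p^p\le C\,2^{-jq}\int_{A_j}|Xu|^p .
$$
The sets $A_j$ are disjoint, so
$$
1=\int|u|^q\le\sum_{j\in\mathbb Z}2^{(j+2)q}\,|\{|u|\ge2^{j+1}\}|\le C\int|Xu|^p .
$$
Hence $\|u\|_q\le C\|Xu\|_p\le C\sum_j\|X_ju\|_p$.

**General $k$.** Define $p=p_0<p_1<\dots<p_k=q$ by
$$\frac1{p_i}=\frac1p-\frac ik\Bigl(\frac1p-\frac1q\Bigr).$$
Then $\frac1{p_{i-1}}-\frac1{p_i}\le\frac1{\tilde\nu}$. Applying the case $k=1$ successively to the functions $X^Ju\in C_c^\infty(\Omega)$ gives
$$
\|u\|_{p_k}\le C\sum_{|J|=1}\|X^Ju\|_{p_{k-1}}\le\dots\le C\sum_{|J|=k}\|X^Ju\|_{p_0}. \qquad\square
$$

## 4. Remarks

**Why the ball-box theorem is not needed.** Take $X_1=\partial_1$ and $X_2=x_1\partial_2$ near $a=0$ in $\mathbb R^2$, so that $\nu(a)=3$. The word of Lemma 2 for $[X_1,X_2]$ is the translation by $(0,rt)$. Thus Lemma 3 sweeps out the rectangle $x+(-r,r)\times(-r^2,r^2)$, of area $4r^3$.

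The control ball of radius $r$ about $x$ has area comparable to $r^2(|x_1|+r)$. When $r\ll|x_1|$, the rectangle is a negligible part of it. Describing the ball requires changing the basis of brackets with $x$ and $r$, and making this uniform for general fields is the hard part of the ball-box theorem. For the Sobolev inequality with exponent $\tilde\nu$, the rectangle is enough.

**Scope.** The Friedrichs inequality $\|u\|_p\le C\|Xu\|_p$, which is an input to the proof in [3], is here the case $k=1$, $q=p$ of the conclusion. The Hölder and Moser–Trudinger estimates of [3] and the weighted inequalities of [15] are separate results and are not treated here.
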